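\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qstn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Splines on Braced Polytopal Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the space $C^r_d(\PC)$ of splines of smoothness $r$ and degree at
most $d$ on a planar polytopal complex $\PC$. Its dimension is known to agree
with the McDonald-Schenck formula for $d\ge(2F-1)(r+1)-2$, where $F$ is the
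largest number of sides of a polygon, and in general some dependence on $F$ is
unavoidable. We show that this dependence disappears when the edge graph is
rigid for a simple reason. If the interior vertices can be attached to the
boundary one at a time, each by two non-collinear edges, then the formula holds
for $d\ge 3r+3$, for every $r$ and with no genericity assumption. An example
fails in degree $3r$. The theorem applies to all triangulations, all
structured quadrilateral meshes, and all meshes satisfying a curvature
condition, with polygons of any size. We also prove the bound $d\ge 4r+1$ for
complexes assembled from rigid pieces by triangles, and the bound
$d>(\frac{s}{s-1})^2r$ when each vertex is attached along $s$ lines. On these
classes DiPasquale's regularity conjecture holds for $F\ge5$, and the
Schenck-Stiller conjecture holds for $s\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

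Throughout, $\PC$ is a polytopal complex whose underlying space is a closed
polygonal disk in $\R^2$. We write $C^r_d(\PC)$ for the space of $C^r$ functions
which restrict to a polynomial of degree at most $d$ on each polygon. Let
$f_1^0$ be the number of interior edges and $k_v$ the number of slopes at an
interior vertex $v$. Schumaker \cite{Sch79,Sch84} showed that
$\dim C^r_d(\PC)$ is at least
\begin{equation}\label{L}
L(\PC,r,d)=\binom{d+2}{2}+f_1^0\binom{d-r+1}{2}
-\sum_{v}\sum_{i=1}^{d-r}\min\{r+i+1,\;k_vi\},
\end{equation}
where $v$ runs over the interior vertices. Much of the theory of bivariate
splines concerns the degree from which this bound is exact.

For triangulations, equality was proved for $d\ge4r+1$ by Alfeld and Schumaker
\cite{AS}, for $d\ge 3r+2$ by Hong \cite{Hong}, and recently for $d=3r+1$ by Wu
and Deng \cite{WD}. The conjectured range $d\ge2r+1$ \cite{SSt} is too large
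\cite{SSY}. For general polygons, McDonald and Schenck \cite{MS} computed the
dimension for $d\gg0$. Their formula may contain further terms, which come from
edges whose lines meet away from the vertices.

Let $F$ be the largest number of sides of a polygon of $\PC$. In \cite{LS},
DiPasquale conjectured that the graded spline module $C^r(\widehat{\PC})$ has
regularity at most $(F-1)(r+1)$, and constructed complexes with a minimal
generator of that degree. In \cite{Mixed} he proved that the McDonald-Schenck
formula holds for $d\ge(2F-1)(r+1)-2$. Thus the published bound for
quadrilateral meshes is about $7r$, against $3r$ for triangles, and two large
adjacent polygons make it arbitrarily worse. Better results are known under
strong hypotheses, such as having many edges continue in straight lines to the
boundary \cite{CW,Manni}. Toshniwal and DiPasquale \cite{TD} give criteria for
transferring a dimension formula from one mesh to another.

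In this paper we show that for a large class of complexes the size of the
polygons plays no role. Call $\PC$ \textit{$s$-braced} if its interior vertices
can be ordered so that each is joined, along $s$ distinct lines, to earlier
vertices or to boundary vertices. Call $\PC$ \textit{decomposable} if it can be
assembled by joining rigid pieces in triangles. Precise definitions are given
in \S\ref{braced}. Every $2$-braced complex is decomposable.

\begin{thm}\label{main}
Let $r\ge0$. Then $\dim C^r_d(\PC)=L(\PC,r,d)$ in each of the following cases.
\begin{enumerate}
\item $\PC$ is $2$-braced and $d\ge3r+3$.
\item $\PC$ is $s$-braced for some $s\ge2$, and $d>\bigl(\frac{s}{s-1}\bigr)^2r$.
\item $\PC$ is decomposable and $d\ge4r+1$.
\end{enumerate}
\end{thm}

Part (1) is the polygonal analog of Hong's theorem. It can fail for $d=3r$
(Example~\ref{sharp}), so it is within two of the best possible bound.
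Orderings of the vertices go back to Schumaker's upper bound \cite{Sch84}. That
bound meets \eqref{L} when each vertex has $\min\{k_v,r+2\}$ earlier slopes, a
requirement which grows with $r$. By Theorem~\ref{main}, a fixed number of
slopes suffices for all $r$, once $d$ exceeds a fixed multiple of $r$. The
multiple in (2) is optimal up to $O(s^{-2})$ (Example~\ref{sharps}).

In \S\ref{braced} we show that many natural meshes are braced. In \S\ref{dual}
we dualize the homology module of Billera, Schenck and Stillman
\cite{Billera,SS}, using apolarity as in \cite{EI,GS}. The main tool there is
Proposition~\ref{twopoint}, which compares forms concentrated at two different
vertices. When the two vertices span an edge, a finer comparison is due to
DiPasquale and Yuan \cite{DY}. We must allow the two vertices to be unrelated,
and for this we use the Mason-Stothers argument, as Monsky does for syzygy gaps
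\cite{Monsky}. Theorem~\ref{main} is proved in \S\ref{vanishing}. In
\S\ref{regularity} we deduce regularity bounds and give examples.

We do not settle the conjecture of \cite{LS} for arbitrary complexes, and we do
not improve the bound $3r+1$ for arbitrary triangulations.

\subsection{Example of a quadrilateral mesh}\label{EX1}
Let $\QC$ be a mesh of convex quadrilaterals with the combinatorics of an
$m\times m$ grid, and with four slopes at each interior vertex. Order the
interior vertices row by row. The edges going left and down from a vertex bound
a convex quadrilateral, so they are not collinear. Hence $\QC$ is $2$-braced.
For $r=2$, Theorem~\ref{main} gives
\[
\dim C^2_d(\QC)=\binom{d+2}{2}+2m(m-1)\binom{d-1}{2}
-(m-1)^2\left(\binom{d+2}{2}-6\right)
\]
for $d\ge9$, wherever the vertices lie. The bound of \cite{Mixed} gives this
only for $d\ge19$. At $d=6$ the right side is $28+(m-1)(22-2m)$. For $m\ge12$
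this is less than the dimension $28$ of the space of polynomials, so the
formula fails in degree $6$.

\section{Braced Complexes}\label{braced}

A \textit{bar} of $\PC$ is a pair of distinct vertices $\{v,w\}$ such that the
segment $vw$ is a union of interior edges. In particular the ends of an
interior edge form a bar.

\begin{defn}
$\PC$ is \textit{$s$-braced} if its interior vertices can be ordered so that
each interior vertex $v$ has bars $\{v,a_1\},\ldots,\{v,a_s\}$ lying on $s$
distinct lines, where each $a_i$ is a boundary vertex or precedes $v$. We call
these bars the \textit{braces} of $v$.
\end{defn}

\begin{defn}\label{blocks}
The \textit{blocks} of $\PC$ are the sets of vertices generated by the
following rules.
\begin{enumerate}
\item[(B1)] The set of boundary vertices is a block.
\item[(B2)] The union of two blocks with two common vertices is a block.
\item[(B3)] Let $u,v,w$ be non-collinear vertices. Suppose that each of their
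three pairs is a bar or lies in a chosen block. Then the union of $\{u,v,w\}$
with the chosen blocks is a block.
\end{enumerate}
$\PC$ is \textit{decomposable} if the set of all vertices is a block.
\end{defn}

Both notions come from the rigidity theory of bar frameworks, whose relation to
splines was developed by Whiteley \cite{Wh}. Attaching a vertex by two bars is
Henneberg's first operation, and (B3) is the triangle rule of geometric
constraint solving \cite{FH}. Applying (B3) with two bars and one block shows
that $2$-braced complexes are decomposable.

\begin{prop}\label{classes}
Give each corner of a triangle the weight $1/3$, and each corner of any other
polygon the weight $1/2$.
\begin{enumerate}
\item Suppose that some family of triangles of $\PC$ is connected through
edges, and contains a boundary edge and every interior vertex. Then $\PC$ is
$2$-braced.
\item If the corners at each interior vertex have total weight at least $2$,
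then $\PC$ is $2$-braced.
\item If $q\ge6$ and $k_v\ge q$ for each interior vertex $v$, then $\PC$ is
$(q-3)$-braced.
\end{enumerate}
\end{prop}

Part (1) covers all triangulations. Part (2) is a condition of nonpositive
curvature. It covers every triangle-free mesh whose interior vertices have
valence at least four, and every mesh whose interior vertices have valence at
least six. Collinear edges and polygons of any size are allowed.

\begin{proof}
(1) List the triangles, beginning with one that contains a boundary edge, so
that each later triangle shares an edge with an earlier one. Order the interior
vertices by first appearance. Each is joined to both ends of an edge already
present.

For (2) and (3), it suffices to show that every nonempty set $U$ of interior
vertices contains a vertex with edges on the required number of lines, all
ending outside $U$. Indeed, we can then apply this repeatedly to the set of
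vertices not yet ordered.

Let $K$ be a component of the graph induced on $U$. We may assume that $K$ has
an edge, since otherwise its only vertex will do. Let $X$ be the union of $K$
with the bounded components of $\R^2\setminus K$. This is a contractible
subcomplex of $\PC$, and all its vertices are interior. Say that $X$ has $f_0$
vertices, $f_1$ edges and $f_2$ polygons, and that its outer boundary walk has
length $b$. Writing $|\sigma|$ for the number of sides of a polygon, we have
\[
f_0-f_1+f_2=1,\qquad \sum_{\sigma\subset X}|\sigma|=2f_1-b .
\]
The walk lies in $K$. So an edge which starts on the walk and is not in $X$
must end outside $U$.

(2) The corners of a polygon $\sigma$ have total weight at most $|\sigma|-2$.
Hence the corners which lie at vertices of $X$, but outside $X$, have total
weight at least
\[
2f_0-(2f_1-b)+2f_2=b+2 .
\]
They are distributed among the $b$ outer angles of the walk, so one of these
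angles has weight greater than $1$. That angle consists of at least three
corners. It therefore contains two consecutive edges which are not in $X$.
These edges bound a convex polygon, so they are not collinear.

(3) From $3f_2\le2f_1-b$ we get $2f_1\le6f_0-6-2b$. Vertices of $X$ which are
not on the walk have degree at least $6$ in $X$. If all vertices on the walk had
degree at least $4$ in $X$, we would have $2f_1\ge6f_0-2b$. So some vertex on
the walk has at most three edges in $X$. Its remaining edges lie on at least
$q-3$ lines.
\end{proof}

\section{The Dual of the Homology Module}\label{dual}

Set $n=r+1$ and place $\PC$ in the plane $x_0=1$ of $\R^3$. Let
$S=\R[x_0,x_1,x_2]$, and let $\widehat{\PC}$ be the cone over $\PC$. By
\cite{BR}, $C^r_d(\PC)\cong C^r(\widehat{\PC})_d$, where $C^r(\widehat{\PC})$
is the graded $S$-module of splines on the cone. For an edge or a bar $\tau$,
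let $l_\tau\in S$ be a nonzero linear form vanishing on $\tau$. For an interior
edge $\tau$ and an interior vertex $v$, put $J(\tau)=(l_\tau^n)$ and
$J(v)=\sum_{\tau\ni v}J(\tau)$.

A polynomial on each polygon defines a spline exactly when the jump across each
interior edge $\tau$ lies in $J(\tau)$. Since $\PC$ is a disk, the possible
systems of jumps are the cellular $1$-cycles relative to the boundary. This
gives the exact sequence of \cite{Billera,SS}:
\begin{equation}\label{seq}
0\rightarrow S\rightarrow C^r(\widehat{\PC})\rightarrow
\bigoplus_{\tau}J(\tau)\xrightarrow{\ \partial\ }\bigoplus_{v}J(v)
\rightarrow M\rightarrow0 .
\end{equation}
Here the sums run over interior edges and interior vertices, and $M$ is the
cokernel of the cellular boundary map $\partial$. The inner sum in \eqref{L} is
$\dim J(v)_d$, as follows from Lemma~\ref{binary} below. Therefore
\begin{equation}\label{disc}
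\dim C^r_d(\PC)=L(\PC,r,d)+\dim M_d .
\end{equation}

Let $D=\Sym(\R^3)$. Each vertex is a vector in $\R^3$, and so a linear form in
$D$. Distinct vertices are not proportional, and three non-collinear vertices
form a basis of $D_1$. The ring $S$ acts on $D$ by differentiation, with
$l\circ v=l(v)$ for $l\in S_1$. The pairing $S_d\times D_d\rightarrow\R$ is
perfect. We say that $h\in S$ \textit{kills} $G\in D$ if $h\circ G=0$. We will
often use the following observation: if $l(v)=0$, then the action of $l$
commutes with multiplication by $v$.

\begin{defn}
A \textit{dual family} of degree $d$ assigns a form $G_v\in D_d$ to each vertex
$v$, so that $G_v=0$ for boundary vertices, and
\begin{equation}\label{edge}
l_\tau^n\circ G_v=l_\tau^n\circ G_w
\end{equation}
for each interior edge $\tau=vw$. The family is \textit{trivial} if both sides
of \eqref{edge} vanish for every interior edge.
\end{defn}

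Note that \eqref{edge} then holds for every bar $\tau=\{v,w\}$.

\begin{lem}\label{duality}
$M_d=0$ if and only if every dual family of degree $d$ is trivial.
\end{lem}

\begin{proof}
Every linear functional on $\bigoplus_vJ(v)_d$ is given by pairing with forms
$G_v\in D_d$. It vanishes on the image of $\partial$ exactly when \eqref{edge}
holds, with $G_v=0$ on the boundary. It is the zero functional exactly when
$l_\tau^n$ kills $G_v$ for all $v$ and all interior edges $\tau\ni v$.
\end{proof}

\subsection{Expansion at a vertex}
Fix a vertex $v$ and a complement $W$ of $\R v$ in $D_1$. Each $G\in D_d$ has a
unique expansion
\[
G=\sum_{\alpha}v^\alpha g_\alpha,\qquad g_\alpha\in\Sym^{d-\alpha}W .
\]
Linear forms vanishing at $v$ act on the binary forms $g_\alpha$ separately.

\begin{lem}\label{binary}
Let $l\ne0$ be a linear form vanishing at $v$, and let $w\in W$ be a nonzero
vector with $l(w)=0$. Let $g\in\Sym^jW$ and $0\le\nu\le j-r$. Then $w^\nu$
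divides $l^n\circ g$ if and only if it divides $g$. In particular, $l^n$ kills
$g$ if and only if $w^{j-r}$ divides $g$.
\end{lem}

\begin{proof}
Choose $u\in W$ with $l(u)=1$. If $i<j-r$, then $l^n$ sends $w^iu^{j-i}$ to a
nonzero multiple of $w^iu^{j-i-n}$. It kills the other monomials.
\end{proof}

\begin{cor}\label{divisible}
Suppose that $G\in D_d$ is killed by the $n$th powers of $s\ge2$ pairwise
independent linear forms vanishing at $v$. If $v^\alpha g_\alpha$ is a nonzero
term of $G$, then $\alpha\ge d-r-\lfloor r/(s-1)\rfloor$.
\end{cor}

\begin{proof}
Put $j=d-\alpha$. We may assume that $j>r$. By Lemma~\ref{binary}, $g_\alpha$
has a factor of degree $s(j-r)$. So $s(j-r)\le j$, that is,
$j-r\le r/(s-1)$.
\end{proof}

\subsection{Comparing two vertices}

\begin{lem}\label{mason}
Let $l_1,l_2,l$ be pairwise independent linear forms in two variables, let $z$
be a nonzero linear form, and let $t\ge1$. If a nonzero binary form of degree
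$j$ is killed by $l_1^n$, $l_2^n$ and $l^nz^t$, then $2j\le3n+t-2$. If $z$ is
proportional to one of $l_1,l_2,l$, then $2j\le3n+t-3$.
\end{lem}

\begin{proof}
The first two powers already force $j\le2n-2$, so we may assume that $t<n$. The
ideal $I=(l_1^n,l_2^n,l^nz^t)$ has finite colength. Hence the syzygies on its
three generators form a free module of rank two. Its generators have degrees
$e_1\le e_2$ with $e_1+e_2=3n+t$. From this resolution, $I$ contains all forms
of degree at least $e_2-1$. So $j\le e_2-2$. It is therefore enough to show that
$2e_1\ge3n+t-2$, and that $2e_1\ge3n+t-1$ in the proportional case.

A nonzero syzygy of degree $e_1$ is an identity $P+Q+R=0$ among forms of degree
$e_1$, with $l_1^n\mid P$, $l_2^n\mid Q$ and $l^nz^t\mid R$. Suppose first that
$P,Q,R$ are multiples of a single form. At least two of them are nonzero, so
$e_1\ge2n$, which is more than we need.

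Otherwise the Jacobian $\Jac(P,Q)=\Jac(Q,R)=\Jac(R,P)$ is a nonzero form of
degree $2e_1-2$. If a linear form divides two of $P,Q,R$ to orders $i$ and $i'$
with $i+i'\ge1$, then it divides the Jacobian to order at least $i+i'-1$. So if
$z$ is not proportional to any of $l_1,l_2,l$, the Jacobian is divisible by
$(l_1l_2l)^{n-1}z^{t-1}$, and $2e_1-2\ge3n+t-4$. In the proportional case it is
divisible by $(l_1l_2l)^{n-1}z^{t}$, and $2e_1-2\ge3n+t-3$.
\end{proof}

\begin{defn}
A form $G\in D$ is \textit{pinned at} a vertex $v$ if it is killed by the $n$th
powers of two independent linear forms vanishing at $v$.
\end{defn}

The zero form is pinned at every vertex. If $G$ is pinned at $v$, then so is
$h\circ G$ for any $h\in S$. By Corollary~\ref{divisible}, a form of degree
$d\ge2r$ which is pinned at $v$ is divisible by $v^{d-2r}$. Using only this
divisibility would lead to the bound $4r+1$. The next proposition is what
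lowers the coefficient to $3$.

\begin{prop}\label{twopoint}
Let $a,b$ be distinct vertices, and let $G,G'\in D$ be homogeneous and pinned at
$a$ and $b$, respectively. Let $l,l'$ be nonzero linear forms with
$l(a)=l'(b)=0$. Suppose that
\[
H=l^n\circ G=l'^{\,n}\circ G'
\]
is nonzero. Then $\deg H\le r$. If in addition $z^n$ kills $G$, where $z$
defines the line $ab$, then $\deg H\le r-1$.
\end{prop}

\begin{proof}
Choose $u\in D_1$ with $z(u)=1$. Then $a,b,u$ is a basis of $D_1$, and $z$ acts
as $\partial/\partial u$. Among the monomials occurring in $H$, choose
$a^\alpha b^\beta u^\gamma$ with $\gamma$ as large as possible. Then
$z^{\gamma+1}$ kills $H$.

Let $l_1^n,l_2^n$ be the powers which pin $G$ at $a$. Since $H\ne0$, the form
$l$ is proportional to neither $l_1$ nor $l_2$. Expand $G$ at $a$, using
$W=\R b+\R u$. The coefficient $g_\alpha$ of $a^\alpha$ has degree
$n+\beta+\gamma$. It is nonzero, because $l^n\circ g_\alpha$ contains the
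monomial $b^\beta u^\gamma$. It is killed by $l_1^n$, $l_2^n$ and
$l^nz^{\gamma+1}$. Lemma~\ref{mason} gives
$2(n+\beta+\gamma)\le3n+\gamma-1$, that is,
\[
2\beta+\gamma\le r .
\]
The same argument at $b$, applied to the same monomial, gives
$2\alpha+\gamma\le r$. Adding the two inequalities, we get
$\deg H=\alpha+\beta+\gamma\le r$.

If $z^n$ kills $G$, we may take $l_1=z$. The second case of Lemma~\ref{mason}
then gives $2\beta+\gamma\le r-1$, and so $\deg H\le r-1$.
\end{proof}

\section{Vanishing of the Homology Module}\label{vanishing}

We now prove Theorem~\ref{main}. By \eqref{disc} and Lemma~\ref{duality}, we
must show in each case that a dual family $(G_v)$ of degree $d$ is trivial.

\subsection{Two braces}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $d\ge3r+3$. We show by induction along the ordering that $G_v$ is pinned at
$v$ for every vertex $v$. This is clear on the boundary. Let $v$ be an interior
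vertex with braces $\{v,a\}$ and $\{v,b\}$, and let $l,l'$ be the corresponding
linear forms. By induction, $G_a$ and $G_b$ are pinned at $a$ and $b$.

Put $H=(ll')^n\circ G_v$. Applying \eqref{edge} to the two braces gives
\[
H=l^n\circ(l'^{\,n}\circ G_a)=l'^{\,n}\circ(l^n\circ G_b).
\]
The forms in parentheses are pinned at $a$ and $b$, respectively. The degree of
$H$ is $d-2n\ge r+1$. So $H=0$ by Proposition~\ref{twopoint}.

Now consider $g=l^n\circ G_v=l^n\circ G_a$. Since $G_a$ is divisible by
$a^{d-2r}$ and $l(a)=0$, the form $g$ is divisible by $a^{d-2r}$. On the other
hand, $l'^{\,n}\circ g=H=0$. We have $l'(a)\ne0$, because the braces are not
collinear. Complete $a$ to a basis of $D_1$ by two vectors on which $l'$
vanishes. In this basis $l'$ acts as a nonzero multiple of
$\partial/\partial a$, so $g$ has degree at most $r$ in $a$. Since $d-2r>r$, we
conclude that $g=0$. By symmetry $l'^{\,n}\circ G_v=0$. So $G_v$ is pinned at
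$v$, and the induction is complete.

Finally, let $\tau=vw$ be any interior edge. The common value in \eqref{edge}
has degree $d-n>r$, and $G_v,G_w$ are pinned at $v,w$. So this value is zero by
Proposition~\ref{twopoint}.
\end{proof}

\begin{rem}
Suppose that for each $v$, either one of $a,b$ is a boundary vertex or
$\{a,b\}$ is a bar. Then $d\ge3r+2$ suffices. In the first case $H=0$ at once.
In the second, the last paragraph of the proof, applied to the bar $\{a,b\}$,
shows that $z^n$ kills $G_a$. The second assertion of
Proposition~\ref{twopoint} then gives $H=0$. The ordering in
Proposition~\ref{classes}(1) has this property, so we recover Hong's dimension
formula for triangulations.
\end{rem}

\subsection{More braces}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Put $\nu=d-r-\lfloor r/(s-1)\rfloor$. The hypothesis
$(s-1)^2d>s^2r$ gives
\begin{equation}\label{ineq}
s\nu\ge sd-\frac{s^2r}{s-1}>d .
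\end{equation}
It also gives $d-r>2r/(s-1)$, and hence $2\nu>d-r$.

We show by induction that $v^\nu$ divides $G_v$ for every vertex $v$. This is
clear on the boundary. Let $v$ be an interior vertex with braces $\{v,a_i\}$,
and let $l_i$ be the corresponding linear forms, for $i=1,\ldots,s$. By
Corollary~\ref{divisible}, it suffices to show that each
$h_i=l_i^n\circ G_v$ is zero. Note that $h_i=l_i^n\circ G_{a_i}$, which is
divisible by $a_i^\nu$ by induction.

Suppose that some $h_i$ is nonzero. Expand $G_v=\sum v^\alpha g_\alpha$, and
choose the least $\alpha$ for which some $l_i^n\circ g_\alpha$ is nonzero. Let
$\bar a_i$ be the projection of $a_i$ to $W$ along $v$. These $s$ vectors are
pairwise independent, and $l_i(\bar a_i)=0$. Each $h_i$ is divisible by
$v^\alpha a_i^\nu$. Dividing by $v^\alpha$ and setting $v=0$, we see that
$\bar a_i^{\,\nu}$ divides $l_i^n\circ g_\alpha$ for every $i$.

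One of these forms is nonzero, so $\nu\le d-\alpha-n$. Hence
Lemma~\ref{binary} applies, and $g_\alpha$ is divisible by
$\prod_i\bar a_i^{\,\nu}$. This forces $s\nu\le d$, contradicting \eqref{ineq}.
The induction is complete.

For an interior edge $vw$, the common value in \eqref{edge} is now divisible by
$v^\nu w^\nu$. Its degree is $d-n<2\nu$, so it is zero.
\end{proof}

\subsection{Blocks}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Put $\nu=d-2r$, so that $\nu>r$ and $2\nu>d$. We will use the following
consequence several times:
\begin{center}
a form of degree $d$ divisible by $v^\nu$ and $w^\nu$, where $v\ne w$, is zero.
\qquad$(\star)$
\end{center}
We claim that for each block $B$ there is a form $G_B\in D_d$ such that $v^\nu$
divides $G_v-G_B$ for all $v\in B$. For (B1), take $G_B=0$. For (B2), the forms
of the two blocks are equal by $(\star)$.

For (B3), expand in the basis $u,v,w$ the three terms of the identity
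\begin{equation}\label{triangle}
(G_u-G_v)+(G_v-G_w)+(G_w-G_u)=0 .
\end{equation}
If $\{v,w\}$ is a bar, then every monomial of $G_v-G_w$ has degree at most $r$
in $u$. If $\{v,w\}$ lies in a chosen block, then every monomial of $G_v-G_w$
is divisible by $v^\nu$ or by $w^\nu$. The same holds for the other two pairs.

Consider a monomial which occurs in both $G_u-G_v$ and $G_v-G_w$. We show that
it is divisible by $v^\nu$.
\begin{itemize}
\item If both pairs are bars, it has degree at most $r$ in each of $w$ and $u$.
So its degree in $v$ is at least $d-2r=\nu$.
\item If both pairs lie in blocks and $v^\nu$ does not divide it, then $u^\nu$
and $w^\nu$ both divide it. This contradicts $(\star)$.
\item If $\{u,v\}$ is a bar and $\{v,w\}$ lies in a block, then its degree in
$w$ is at most $r<\nu$. So $v^\nu$ divides it. The remaining case is symmetric.
\end{itemize}
The analogous statements hold at $u$ and at $w$. By $(\star)$, no monomial
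occurs in all three terms of \eqref{triangle}. So each monomial that occurs at
all occurs in exactly two terms, with opposite coefficients. Collecting
monomials, we obtain forms $A_u,A_v,A_w$, divisible by $u^\nu,v^\nu,w^\nu$
respectively, with
\[
G_u-G_v=A_u-A_v,\qquad G_v-G_w=A_v-A_w .
\]
Put $G=G_u-A_u=G_v-A_v=G_w-A_w$. By $(\star)$, $G$ equals the form of each
chosen block. So $G$ serves for the new block, and the claim follows.

Apply the claim to the block of all vertices. Its form is zero, by $(\star)$
applied to two boundary vertices. So $v^\nu$ divides $G_v$ for every $v$. For
an interior edge $vw$, the common value in \eqref{edge} is divisible by
$v^\nu w^\nu$ and has degree less than $2\nu$. Hence it is zero.
\end{proof}

\section{Regularity and the McDonald-Schenck Formula}\label{regularity}

In each case of Theorem~\ref{main} the module $M$ has finite length. So the
McDonald-Schenck formula, which is the Hilbert polynomial of
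$C^r(\widehat{\PC})$, reduces to $L(\PC,r,d)$ for $d\ge2r$. We also obtain
regularity bounds.

\begin{cor}\label{reg}
If $\PC$ is $2$-braced, then $\reg C^r(\widehat{\PC})\le3r+4$. If $\PC$ is
decomposable, then $\reg C^r(\widehat{\PC})\le4r+2$. If $\PC$ is $4$-braced,
then $\reg C^r(\widehat{\PC})\le2r+2$.
\end{cor}

\begin{proof}
Suppose that $M_d=0$ for $d\ge d_0$, so that $\reg M\le d_0-1$. We have
$\reg J(\tau)=r+1$. The ideal $J(v)$ is extended from an ideal in two variables
which contains all forms of degree $2r+1$, so $\reg J(v)\le2r+1$. Split
\eqref{seq} into short exact sequences and apply \cite[Corollary 20.19]{Eis}.
This gives
\[
\reg C^r(\widehat{\PC})\le\max\{2r+2,\;d_0+1\}.
\]
Now take $d_0=3r+3$, $4r+1$ and $2r+1$, respectively. The last choice is
allowed because $(4/3)^2<2$.
\end{proof}

In particular, the spline module of a $2$-braced complex is generated in degree
at most $3r+4$, however large its polygons are. The examples of \cite[\S5]{LS}
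show that no such bound holds for arbitrary complexes.

\begin{cor}
\leavevmode
\begin{enumerate}
\item DiPasquale's conjectured bound
$\reg C^r(\widehat{\PC})\le(F-1)(r+1)$ holds for every decomposable complex
with $F\ge5$.
\item The Schenck-Stiller bound $\reg C^r(\widehat{\PC})\le2r+2$ holds for
every $4$-braced complex. In particular it holds whenever each interior vertex
has at least seven slopes.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Corollary~\ref{reg} with Proposition~\ref{classes}(3).
\end{proof}

For $2$-braced complexes with $F=4$, Corollary~\ref{reg} exceeds the conjectured
bound by one. We close with examples which limit any improvement of
Theorem~\ref{main}.

\begin{exm}\label{sharp}
Take a triangle $a_1a_2a_3$ in the interior of a convex polygon, and extend its
three sides in both directions to the boundary. Join the $a_i$ to a point $c$
inside the triangle. The resulting complex is $2$-braced, with ordering
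$a_1,a_2,a_3,c$.

Assign the form $G=(a_1a_2a_3)^r$ to each of the four interior vertices. In the
basis $a_1,a_2,a_3$, the linear forms of the three sides act as multiples of
the partial derivatives $\partial/\partial a_i$. So their $n$th powers kill
$G$, and we have a dual family. The form of the edge $ca_1$ acts as
$\lambda\,\partial/\partial a_2+\mu\,\partial/\partial a_3$ with
$\lambda\mu\ne0$. For $r\ge1$, its $n$th power does not kill $G$. Hence
\[
\dim C^r_{3r}(\PC)>L(\PC,r,3r)\qquad\text{for all } r\ge1 .
\]
\end{exm}

A coefficient close to $3$ is needed even without special geometry. For the
grids of \S\ref{EX1} and $d\ge2r$, the coefficient of $m^2$ in $L(\QC,r,d)$ is
\[
(d-r)^2-\tfrac12d^2+\tfrac23r^2+O(d).
\]
This is negative if $d/r$ tends to a limit in $[2,\,2+\sqrt{2/3})$ as
$r\to\infty$. So on large grids the formula fails in degree about $2.8r$.

\begin{exm}\label{sharps}
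Let $s\ge3$ and $n\ge s$. Take a triangulation with exactly two interior
vertices $a,b$, joined by an edge $\tau$. Suppose that $a$ has $s$ other edges,
that $b$ has $s-1$ other edges, and that no two edges at $a$ or at $b$ are
collinear. This complex is $s$-braced. Its spline spaces are determined
completely in \cite{DY}. We need only one dual family.

Put $\alpha=\lfloor n/(s-1)\rfloor-1$ and $\beta=\lfloor n/s\rfloor-1$. Expand
at $a$, using a complement $W$ which contains $b$. The $n$th powers of the
$s+1$ edge forms at $a$ define a map
\[
\Sym^{n+\beta}W\rightarrow(\Sym^\beta W)^{s+1}.
\]
By Lemma~\ref{binary}, its kernel consists of the multiples of a form of degree
$(s+1)(\beta+1)$. This degree is at most $n+\beta+1$, so the map is onto.
Choose $g$ with $l_\tau^n\circ g=b^\beta$ which is killed by the other $s$
powers, and put $G_a=a^\alpha g$.

The same construction at $b$ gives $G_b$, with
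$l_\tau^n\circ G_b=a^\alpha b^\beta=l_\tau^n\circ G_a$. This is a nontrivial
dual family. So the formula fails in degree
\[
d=r-1+\left\lfloor\frac{r+1}{s}\right\rfloor
+\left\lfloor\frac{r+1}{s-1}\right\rfloor .
\]
The coefficient $1+\frac1s+\frac1{s-1}$ of $r$ differs from
$(\frac{s}{s-1})^2$ by $\frac{2s-1}{s(s-1)^2}$.
\end{exm}

\begin{qstn}
Does $d\ge3r+1$ suffice for every $2$-braced complex? Is there an absolute
constant $c$ such that $\reg C^r(\widehat{\PC})\le c(r+1)$ whenever the edge
framework of $\PC$, with its boundary vertices fixed, is infinitesimally rigid?
\end{qstn}

\end{document}
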